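\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cco}{\overline{co}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-dentable subsets of $C(\omega^{\omega^k})$]{On non-dentable subsets of $C(\omega^{\omega^k})$: a short proof of the Pavlakos--Petrakis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pavlakos and Petrakis that every closed convex bounded non-dentable subset of $C(\omega^{\omega^k})$ contains a closed convex set which has the PCP and fails the RNP. By Schachermayer's theorem, this gives the equivalence of the KMP and the RNP for subsets of these spaces. The proof rests on one estimate for finite convex combinations. It also gives their theorem on operators into $C(\omega^{\omega^k})$, with no assumption on the domain and with a stronger conclusion.
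\end{abstract}

\maketitle

\section*{Introduction}

A closed convex bounded (c.c.b.) set with the Radon--Nikod\'ym property (RNP) has the Krein--Milman property (KMP). For this theorem of Lindenstrauss and for the general theory see \cite{Bourgin}. The converse is an old problem, which is still listed as open in \cite{Al}. It holds for dual spaces \cite{HM}, for Banach lattices \cite{BT} and for subsets of the positive cone of $L^1$ \cite{AD}.

For sets with the point of continuity property (PCP) there are two fundamental results. Both hold more generally for strongly regular sets.

\begin{thrm}[Schachermayer {\cite[Theorem 2.1]{S}}]
A c.c.b.\ set which has the PCP and fails the RNP contains a c.c.b.\ set without extreme points.
\end{thrm}

\begin{thrm}[Rosenthal {\cite[Theorem 2]{R}}]
A non-dentable c.c.b.\ set with the PCP contains a non-dentable c.c.b.\ set on which the weak and norm topologies agree.
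\end{thrm}

Pavlakos and Petrakis \cite{PP} showed that in $C(\omega^{\omega^k})$, for finite $k$, every non-dentable c.c.b.\ set has a subset to which these theorems apply. We give a simpler proof of their two main results, in the following form.

\smallskip
\emph{Theorem \ref{operators}}: \textit{Let $K$ be a c.c.b.\ subset of a Banach space $X$. Suppose that $K$ fails the RNP and that every c.c.b.\ subset of $K$ with the PCP has the RNP. Let $\alpha<\omega^{\omega^\omega}$ and let $T_n:X\to C(\alpha)$, $n\in\N$, be operators. Then $K$ contains a non-dentable c.c.b.\ set $L$ such that every $T_n(L)$ is relatively norm compact.}

\smallskip
\emph{Theorem \ref{main}}: \textit{Let $\alpha<\omega^{\omega^\omega}$. Every non-dentable c.c.b.\ subset of $C(\alpha)$ contains a c.c.b.\ set which has the PCP and fails the RNP. Hence a c.c.b.\ subset of $C(\alpha)$ has the KMP if and only if it has the RNP.}

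\smallskip
The second statement is \cite[Theorem 3.3]{PP}. The first contains \cite[Theorem 3.2]{PP}, where $X$ is separable and does not contain $\ell_1$, and where the conclusion is that the weak and norm topologies agree on $T_n(L)$. As in \cite{PP}, the theorems of Schachermayer and Rosenthal serve only to draw consequences once the set with the PCP has been found.

The plan of the proof is due to Pavlakos and Petrakis. One argues by induction on $k$ for countably many operators at once. At each step one builds a bush in a set that fails the PCP, and uses the fact that spread-out weights are small in a $c_0$-norm. The model for this is an example of Argyros, Odell and Rosenthal \cite{AOR}. Bushes whose nodes are grouped in finite-dimensional blocks go back to Bourgain \cite{B} and to Argyros and Deliyanni \cite{AD}. Our choice of norming functionals is the one in Mazur's construction of basic sequences.

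The simplification comes from three changes.
\begin{itemize}
\item All successors of a vertex are chosen at once, in a single weak neighbourhood. No weakly convergent sequences are needed, so the theorems of Rosenthal and of Bourgain, Fremlin and Talagrand on spaces without $\ell_1$ are not used.
\item A stopping rule bounds the total movement of each coordinate of a $c_0$-sum. This replaces the block bushes of \cite{PP} and the perturbation lemmas that go with them.
\item We prove that an operator is weak-to-norm continuous, instead of studying the topology of its image. Continuity can be tested on finite convex combinations, where it follows from the pigeonhole principle. Neither a martingale coordinatization of the closed convex hull nor an embedding in a space with a basis is needed.
\end{itemize}

The bound on $\alpha$ cannot be improved, by an unpublished example of Odell in $C(\omega^{\omega^\omega})$ which is reported in \cite{PP}.

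\section*{Preliminaries}

Banach spaces are real, operators are bounded and linear, c.c.b.\ sets are non-empty, and $\N=\{1,2,\dots\}$. We write $(\sum_j\oplus Z_j)_0$ for the $c_0$-sum of countably many Banach spaces.

\smallskip
\textit{Dentability and points of continuity.}

A \emph{slice} of a c.c.b.\ set $K\subset X$ is a set $\{x\in K: f(x)>\sup f(K)-\eta\}$ with $f\in X^*$ and $\eta>0$. The set $K$ is \emph{dentable} if it has slices of arbitrarily small diameter. It has the RNP if and only if all its c.c.b.\ subsets are dentable \cite{Bourgin}. It has the KMP if each c.c.b.\ subset is the closed convex hull of its extreme points. It has the PCP if, on each non-empty weakly closed subset, the identity is weak-to-norm continuous at some point.

\begin{factA}[see \cite{B}]
If a c.c.b.\ set $K$ fails the PCP, there are a non-empty $W\subset K$ and $\delta>0$ such that
\[
x\in\cco\{w\in V:\|w-x\|>\delta\}
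\]
whenever $x\in W$ and $V$ is a relative weak neighbourhood of $x$ in $W$.
\end{factA}

\begin{proof}
Suppose that every non-empty subset of $K$ had non-empty relatively weakly open subsets of arbitrarily small diameter. In any non-empty weakly closed $F\subset K$ we could then choose non-empty relatively weakly open sets $U_n$ with $\overline{U_{n+1}}^{\,w}\subset U_n$ and $\diam U_n\to0$. Their common point would be a point of continuity of $F$.

So there are $W\neq\emptyset$ and $\delta>0$ such that every non-empty relatively weakly open subset of $W$ has diameter greater than $2\delta$. Then $x$ lies in the weak closure of $\{w\in V:\|w-x\|>\delta\}$, and Mazur's theorem applies.
\end{proof}

\textit{Trees.}

A partition of $\{2,3,\dots\}$ into non-empty finite intervals $S_1<S_2<\cdots$ makes $\N$ a tree with root $1$, in which $S_a$ is the set of immediate successors of $a$. Note that $b>a$ for $b\in S_a$. We write $a\preceq c$ if $c$ is $a$ or a descendant of $a$. The level $|a|$ of a vertex, with $|1|=0$, is a non-decreasing function of $a$. Thus level $n$ is a non-empty finite interval, which we denote by $[m_n,m_{n+1})$.

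\smallskip
\textit{The spaces $C(\alpha)$.}

Here $C(\alpha)$ is the space of continuous functions on the ordinal interval $[0,\alpha]$. We need only an easy part of the classification of Bessaga and Pe\l czy\'nski, and we recall its proof.

\begin{factB}[see \cite{BP}]
If $k\ge0$ and $\alpha<\omega^{\omega^{k+1}}$, then $C(\alpha)$ embeds isomorphically in a space $(\sum_j\oplus C(\beta_j))_0$ with all $\beta_j<\omega^{\omega^k}$.
\end{factB}

\begin{proof}
Put $\gamma=\omega^{\omega^k}$ and take $0=\gamma_0<\gamma_1<\cdots$ with supremum $\gamma$. Since $\alpha\le\gamma^n$ for some $n$, it suffices to treat $C(\gamma^n)$. We use induction on $n$, the case $n=0$ being trivial.

To $f\in C(\gamma^{n+1})$ assign the function $g\in C(\gamma^n)$ given by $g(\xi)=f(\gamma\xi)$, and the restrictions $f_{\xi,j}$ of $f-g(\xi+1)$ to the intervals
\[
I_{\xi,j}=(\gamma\xi+\gamma_j,\ \gamma\xi+\gamma_{j+1}],\qquad \xi<\gamma^n,\ j\ge0.
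\]
Each $I_{\xi,j}$ is homeomorphic to some $[0,\beta]$ with $\beta<\gamma$. The supremum of $\|g\|$ and all the $\|f_{\xi,j}\|$ lies between $\|f\|/2$ and $2\|f\|$. If the pairs $(\xi_i,j_i)$ increase strictly in the lexicographic order and $t_i\in I_{\xi_i,j_i}$, then $t_i$ and $\gamma(\xi_i+1)$ have the same limit, so $f_{\xi_i,j_i}(t_i)\to0$. Hence, for each $\e>0$, only finitely many $\|f_{\xi,j}\|$ exceed $\e$. Thus $C(\gamma^{n+1})$ embeds in $C(\gamma^n)\oplus(\sum_{\xi,j}\oplus C(I_{\xi,j}))_0$.
\end{proof}

\section{Convex sets on which an operator into a $c_0$-sum is weak-to-norm continuous}

In this section $K$ is a c.c.b.\ subset of a Banach space $X$, and
\[
Q=(Q_j)_j:X\to\Big(\sum_j\oplus Z_j\Big)_0
\]
is an operator. We assume that $K$ fails the PCP, that each $Q_j$ is weak-to-norm continuous on $K$, and that $\diam K\le1$ and $\|Q\|\le1$. Fix $W$ and $\delta$ as in Fact A.

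Given a tree and points $(x_a)_{a\in\N}$, we write $y_b=x_b-x_a$ for $b\in S_a$, and
\[
E_a=\operatorname{span}\{x_b: b\in\{1\}\cup S_1\cup\dots\cup S_{a-1}\},
\qquad
h_j(a)=\max_{b\in S_a}\|Q_jy_b\|.
\]

\begin{lem}\label{bush}
There are a tree, points $x_a\in W$ and weakly continuous seminorms $p_1\le p_2\le\dots\le\|\cdot\|$ on $X$ such that:
\begin{itemize}
\item[(i)] for each $a$, we have $\delta<\|y_b\|\le1$ for $b\in S_a$, and some convex combination satisfies $\|x_a-\sum_{b\in S_a}t_bx_b\|<2^{-a}$;
\item[(ii)] for each $a$, we have $\|e\|\le2p_a(e)$ for $e\in E_a$, and $p_a(y_b)<2^{-a}$ for $b\in S_a$;
\item[(iii)] for each $j$, we have $\sum_a h_j(a)\le3$.
\end{itemize}
\end{lem}

\begin{proof}
Take any $x_1\in W$. At step $a=1,2,\dots$ the intervals $S_c$ with $c<a$ and the points indexed by them are known. In particular, so are $x_a$ and $E_a$. As $E_a$ is finite-dimensional, there are finitely many functionals $f$ of norm at most one, including those of the earlier steps, such that $p_a=\max|f|$ satisfies $\|e\|\le2p_a(e)$ on $E_a$. The set
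\[
J_a=\Big\{j:\sum_{c<a}h_j(c)>1\Big\}
\]
is finite, because $Q$ takes its values in a $c_0$-sum. Hence
\[
V=\{w\in W: p_a(w-x_a)<2^{-a},\ \|Q_j(w-x_a)\|<2^{-a}\text{ for all }j\in J_a\}
\]
is a relative weak neighbourhood of $x_a$. By Fact A there are finitely many points of $V$, each at distance more than $\delta$ from $x_a$, with a convex combination at distance less than $2^{-a}$ from $x_a$. Index them by the next interval $S_a$. This gives (i) and (ii).

For (iii), fix $j$ and note that $h_j(a)\le1$ for all $a$. If some partial sum of $\sum_a h_j(a)$ exceeds $1$, the first such sum is at most $2$. At every later step $j\in J_a$, so $h_j(a)<2^{-a}$.
\end{proof}

Fix these objects and put $C=\cco\{x_a:a\in\N\}\subset K$. The next lemma is the heart of the proof.

\begin{lem}\label{continuity}
Each $Q_j(C)$ is relatively norm compact, and $Q$ is weak-to-norm continuous on $C$.
\end{lem}

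\begin{proof}
For a finite convex combination $z=\sum_c\theta_cx_c$ put
\[
\lambda_a=\sum_{c\succeq a}\theta_c,\qquad
d_a=\sum_{b\in S_a}\lambda_by_b,\qquad
z_a=x_1+\sum_{c<a}d_c\in E_a.
\]
Then $\sum_{b\in S_a}\lambda_b\le\lambda_a\le1$ and $z=x_1+\sum_cd_c$, where the sum is finite. Therefore, using (ii) and $p_a\le p_c$ for $c\ge a$,
\begin{equation}\label{tails}
p_a(z-z_a)\le2^{1-a},\qquad
\|Q_j(z-z_a)\|\le\sum_{c\ge a}\lambda_ch_j(c).
\end{equation}
In particular, the bounded set $Q_j(C)$ lies within $\sum_{c\ge a}h_j(c)$ of the finite-dimensional space $Q_j(E_a)$. By (iii) this number tends to $0$ as $a\to\infty$, which proves the first assertion.

Now fix $x\in C$ and $\e>0$. Choose $n$ and $e\in E_{m_n}$ with $\|x-e\|<\e$ and $2^{1-m_n}<\e$. Choose an integer $N>n+1/\e$ and put $m=m_N$. Then
\[
U=\{z\in X:p_m(z-e)<\e\}
\]
is a weakly open neighbourhood of $x$. Let $z\in U$ be a finite convex combination as above. For $m_n\le a\le m$ we have $z_a-e\in E_a$, so (ii) and \eqref{tails} give
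\begin{equation}\label{heads}
\|z_a-e\|\le2p_a(z_a-z)+2p_m(z-e)<4\e.
\end{equation}
It follows that $\|d_a\|=\|z_{a+1}-z_a\|<8\e$ whenever $n\le|a|<N$.

We deduce that all weights $\lambda_a$ at level $N$ are small. The numbers $\mu_i=\max_{|a|=i}\lambda_a$ are non-increasing and lie in $[0,1]$. Since $N-n>1/\e$, there is $i$ with $n\le i<N$ and $\mu_i-\mu_{i+1}<\e$. Take $b$ of level $i+1$ with $\lambda_b=\mu_{i+1}$, and let $a$ be its immediate predecessor. The other members of $S_a$ have total weight at most $\lambda_a-\lambda_b<\e$. Hence, by (i),
\[
\delta\mu_N\le\|\lambda_by_b\|\le\|d_a\|+\e<9\e.
\]

Finally, $\lambda_c\le\mu_N$ for all $c\ge m$. So \eqref{tails}, (iii) and \eqref{heads} yield
\[
\|Q(z-e)\|\le\sup_j\|Q_j(z-z_m)\|+\|z_m-e\|
\le3\mu_N+4\e\le\Big(\frac{27}{\delta}+4\Big)\e.
\]
The finite convex combinations lying in $U$ are norm dense in $U\cap C$, so the last bound holds for every $z\in U\cap C$, including $x$. Thus $\|Qz-Qx\|\le2(27/\delta+4)\e$ for all $z\in U\cap C$.
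\end{proof}

It remains to apply the usual averaging of an approximate bush (compare \cite{KR}, \cite{PP}).

\begin{lem}\label{average}
The set $C$ contains a non-dentable c.c.b.\ set.
\end{lem}

\begin{proof}
Put $x_a^0=x_a$ and $x_a^{n+1}=\sum_{b\in S_a}t_bx_b^n$. By (i) and induction on $n$ we have $\|x_a^{n+1}-x_a^n\|\le2^{-a-n}$. So the limits $\tilde x_a=\lim_nx_a^n\in C$ exist, and
\[
\|\tilde x_a-x_a\|\le2^{1-a},\qquad \tilde x_a=\sum_{b\in S_a}t_b\tilde x_b.
\]
By (i) there is $a_0$ such that $\|\tilde x_b-\tilde x_a\|>\delta/2$ for $a\ge a_0$ and $b\in S_a$. A slice of $\cco\{\tilde x_a:a\ge a_0\}$ contains some $\tilde x_a$ with $a\ge a_0$, and hence also some $\tilde x_b$ with $b\in S_a$. Its diameter therefore exceeds $\delta/2$.
\end{proof}

\section{The main theorems}

We first collect what Section 1 gives, and then iterate it.

\begin{prop}\label{step}
Let $K$ be a c.c.b.\ subset of a Banach space $X$, and suppose that $K$ fails the PCP. Let $Q=(Q_j)_j:X\to(\sum_j\oplus Z_j)_0$ be an operator whose coordinates $Q_j$ are weak-to-norm continuous on $K$. Then $K$ contains a non-dentable c.c.b.\ set $L$ such that $Q$ is weak-to-norm continuous on $L$ and every $Q_j(L)$ is relatively norm compact.
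\end{prop}

\begin{proof}
Rescale so that $\diam K\le1$ and $\|Q\|\le1$, and apply Lemmas \ref{bush}--\ref{average}.
\end{proof}

\begin{thm}\label{operators}
Let $K$ be a c.c.b.\ subset of a Banach space $X$. Suppose that $K$ fails the RNP and that every c.c.b.\ subset of $K$ with the PCP has the RNP. Let $\alpha<\omega^{\omega^\omega}$ and let $T_n:X\to C(\alpha)$, $n\in\N$, be operators. Then $K$ contains a non-dentable c.c.b.\ set $L$ such that every $T_n(L)$ is relatively norm compact. In particular, the weak and norm topologies agree on every $T_n(L)$.
\end{thm}

\begin{proof}
We prove the following claim by induction on $k\ge0$.
\begin{quote}
For any operators $R_n:X\to C(\alpha_n)$, $n\in\N$, with $\alpha_n<\omega^{\omega^k}$, there is a c.c.b.\ subset of $K$ which fails the RNP and on which all $R_n$ are weak-to-norm continuous.
\end{quote}
For $k=0$ the operators have finite rank, and $K$ itself will do.

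Assume the claim for $k$, and let $\alpha_n<\omega^{\omega^{k+1}}$. Fact B provides isomorphic embeddings $A_n:C(\alpha_n)\to(\sum_j\oplus C(\beta_{n,j}))_0$ with $\beta_{n,j}<\omega^{\omega^k}$. Scale them so that $\|A_nR_n\|\le1/n$. Then
\[
Q=(A_nR_n)_n:X\to\Big(\sum_{n,j}\oplus C(\beta_{n,j})\Big)_0
\]
is a single operator into a $c_0$-sum. By the claim for $k$, its coordinates are weak-to-norm continuous on a c.c.b.\ set $K'\subset K$ which fails the RNP. By hypothesis $K'$ fails the PCP. Proposition \ref{step} gives a non-dentable c.c.b.\ subset of $K'$ on which $Q$, and hence every $R_n$, is weak-to-norm continuous. This proves the claim.

Since $\alpha<\omega^{\omega^k}$ for some $k$, all $T_n$ are weak-to-norm continuous on a c.c.b.\ set $K''\subset K$ which fails the RNP, and so the PCP. Choose $s_n>0$ with $s_n\|T_n\|\le1/n$. Proposition \ref{step}, applied to $K''$ and $(s_nT_n)_n$, gives the set $L$.
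\end{proof}

\begin{thm}[Pavlakos--Petrakis]\label{main}
Let $\alpha<\omega^{\omega^\omega}$, for instance $\alpha=\omega^{\omega^k}$ with $k$ finite, and let $K$ be a non-dentable c.c.b.\ subset of $C(\alpha)$. Then $K$ contains a c.c.b.\ set $L$ which has the PCP and fails the RNP.

Consequently, $K$ contains a non-dentable c.c.b.\ set on which the weak and norm topologies agree, and a c.c.b.\ subset of $C(\alpha)$ has the KMP if and only if it has the RNP.
\end{thm}

\begin{proof}
If there is no such $L$, then Theorem \ref{operators} applies to $K$, with every $T_n$ the identity of $C(\alpha)$. It gives a non-dentable c.c.b.\ subset of $K$ on which the weak and norm topologies agree. This subset has the PCP and fails the RNP, a contradiction.

The set $L$ has a non-dentable c.c.b.\ subset, which inherits the PCP. Rosenthal's theorem, applied to it, gives the first consequence. For the second, a c.c.b.\ subset of $C(\alpha)$ which fails the RNP contains a non-dentable c.c.b.\ set, and hence a c.c.b.\ set with the PCP and without the RNP. By Schachermayer's theorem it fails the KMP. The converse is the theorem of Lindenstrauss.
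\end{proof}

\begin{rem}
The proof uses Proposition \ref{step} only finitely many times. It does not address the problem, raised in \cite{PP}, of whether the KMP implies the RNP for c.c.b.\ subsets of $C(\alpha)$ when $\alpha\ge\omega^{\omega^\omega}$.
\end{rem}

\end{document}
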